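# The ranks of Ariki–Koike blocks of given weight and hub orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers determined which weights and which affine Weyl group orbits of hubs occur for blocks of Ariki–Koike algebras, when the rank is unrestricted. We determine the ranks in which they occur, up to finitely many exceptions, for every quantum characteristic $e\ge5$, every level and every weight. Besides an evident divisibility condition there is exactly one family of congruence obstructions. We bound the exceptions uniformly in $e$, and for fixed $e\ge 6$ we bound them with the optimal exponent of the level. For $e\ge26$ and hubs with entries $0,-1$ there are no exceptions. In particular, for $e\ge 26$ we prove a strengthened form of a conjecture of Chapelier-Laget, Gerber, Jacon and Lecouvey on blocks of defect zero.

## 1. Introduction

### 1.1 Fayers's theorem

Write $\mathbb N=\{0,1,2,\dots\}$. All intervals are intervals of integers.

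Fix $e\ge2$, a level $r\ge1$ and charges $a_1,\dots,a_r\in\mathbb Z/e$. The node $(i,j)$ in component $k$ of an $r$-multipartition has residue $j-i+a_k$. Let $c_i$ be the number of nodes of residue $i$. A *block* is the class of all multipartitions with given $(c_i)$, and its *rank* is $n=\sum c_i$. By [LM], the blocks of rank $n$ label the blocks of the Ariki–Koike algebra $\mathcal H_n$ with parameters $q,q^{a_1},\dots,q^{a_r}$, where $q$ is a primitive $e$th root of unity.

The *weight* and *hub* of a block are
$$w=\sum_k c_{a_k}-\tfrac12\sum_i(c_i-c_{i-1})^2,\qquad \theta=\Theta+\sum_i c_i\alpha_i\in\mathbb Z^{\mathbb Z/e},$$
where $\Theta_i=-\#\{k:a_k=i\}$ and $(\alpha_i)_j=2\delta_{ij}-\delta_{i-1,j}-\delta_{i+1,j}$. Together they determine the block [F1].

Any integer vector indexed by $\mathbb Z/e$ with sum $-r$ is called a hub. The affine Weyl group $W$ acts on hubs by $s_i\theta=\theta-\theta_i\alpha_i$. It acts compatibly on blocks, preserving weight. Every orbit of hubs contains exactly one *negative* hub, meaning one with all entries $\le0$ [F2, Proposition 2.9 and §4.1].

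**Theorem (Fayers [F2, Lemma 2.5, Theorems 4.7 and 4.14]).** *A block with hub $\theta$ and weight $w$ exists if and only if*
$$\sum_i i\theta_i\equiv\sum_i i\Theta_i\pmod e\qquad\text{and}\qquad w\in w_{\min}(\theta)+r\mathbb N.\tag{F}$$
*Here $w_{\min}(\theta)=\operatorname{ht}(v(\theta)-v(\Theta))$, the weight of the core block, is an explicit $W$-invariant function.*

For a negative hub $\kappa$ put
$$R(\kappa,w)=\{n:\ \mathcal H_n\text{ has a block of weight }w\text{ with hub in }W\kappa\}.$$
Since (F) is $W$-invariant, Fayers's theorem says exactly when $R(\kappa,w)$ is non-empty. We describe the set itself. This tells us which orbits of blocks occur in a given algebra $\mathcal H_n$. Blocks in the same orbit are derived equivalent [CR].

### 1.2 Previous work

The non-emptiness question is well understood. Barshevsky, Fayers and Schaps [BFS] gave a criterion in all affine types, and Kim, Oh and Oh [KOO] counted the dominant maximal weights, which in type A correspond to the orbits of core blocks. Further descriptions of blocks and their orbits are in [JL, R, LQT, CT].

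Less is known about the sets of ranks. Previous work concerns $R(\Theta,0)$, the set of $n$ for which $\mathcal H_n$ has a block of weight (defect) zero. This is also the image of an *atomic length* in the sense of [CG].

* For $r=1$, Granville and Ono [GO] proved that $R(\Theta,0)=\mathbb N$ when $e\ge4$.
* Chapelier-Laget, Gerber, Jacon and Lecouvey [CGJL] proved that $R(\Theta,0)=\mathbb N$ for the charges $(0,1,\dots,e-1)$ when $e\ge5$. They conjectured the analogous statement for consecutive charges $(0,1,\dots,r-1)$ with $r\le e$.
* Gerber and Norton [GN] found the generating functions of weight zero blocks, and decided positivity of the coefficients, for some small values of $e$ and $r$.

I know of no earlier description of the ranks for general charges or hubs, even for large $n$.

### 1.3 Results

For a hub $\theta$ define
$$E(\theta)=\sum_{1\le i<j\le e}\Big(\sum_{t=i}^{j-1}(e\theta_t+r)\Big)^2 .$$
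For a negative hub $\kappa$ and a weight $w$ put
$$g=\gcd_i\kappa_i,\qquad m=-\kappa/g,\qquad \ell=r/g,\qquad n_0=\frac{ew}{r}+\frac{E(\kappa)-E(\Theta)}{2e^2r}.$$
Call $m$ *exceptional* if
$$m\equiv\gamma(\alpha_i+\alpha_{i+1}+\dots+\alpha_{j-1})\pmod e$$
for some $1\le i<j\le e$ and some $\gamma$ coprime to $e$. In that case let
$$S^*(m)=\{n\in\mathbb N:\ n\not\equiv\gamma(j-i)\pmod e\}.$$
Otherwise let $S^*(m)=\mathbb N$.

**Theorem 1.** *Let $e\ge5$, and let $(\kappa,w)$ satisfy* (F), *with $\kappa$ negative. Then*
$$R(\kappa,w)=n_0+g\,S(m),$$
*where $S(m)$ depends only on $m$ and is a subset of $S^*(m)$ with finite complement. Moreover:*

**(a)** *The elements of $S^*(m)\setminus S(m)$ are bounded in terms of $\max_i m_i$ alone, independently of $e$ and $r$.*

**(b)** *If $e\ge6$, they are at most $C(e,\varepsilon)\,\ell^{3+\varepsilon}$ for every $\varepsilon>0$. For each such $e$ the exponent $3$ is best possible.*

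**(c)** *If $e\ge26$ and $\max_i m_i=1$, then $S(m)=\mathbb N$.*

The hypothesis $e\ge5$ cannot be weakened (§7). Specialising to weight zero gives a Granville–Ono theorem for arbitrary charges.

**Corollary 2.** *Let $e\ge5$.*

1. *$\mathcal H_n$ has a block of weight zero for all large $n$ if and only if $\gcd_i\Theta_i=1$ and $-\Theta$ is not exceptional.*
2. *If $e\ge26$ and the charges are pairwise distinct, then $\mathcal H_n$ has a block of weight zero for every $n$.*
3. *Over all $e\ge5$, all choices of pairwise distinct charges and all $n$, there are only finitely many cases in which $\mathcal H_n$ has no block of weight zero.*

Part 2 proves the conjecture of [CGJL] for $e\ge26$, without assuming that the charges are consecutive. For $5\le e\le25$ we prove it only for large $n$. The finitely many remaining cases are not settled here.

**Example.** Let $e=5$ and take the charges $(0,0,0,1,4)$. Then $-\Theta=(3,1,0,0,1)\equiv\alpha_1+\dots+\alpha_4\pmod5$. So $\mathcal H_n$ has no block of weight zero when $n\equiv4\pmod5$, and it has one for every other sufficiently large $n$.

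### 1.4 Quoted results

**Theorem A** (Grynkiewicz–Philipp–Ponomarenko [GPP, Theorem 1.1], cyclic case). *Let $z_1,\dots,z_N$ be integers whose differences generate $\mathbb Z/q$, and let $N\ge q$. Then the sums $\sum_i i\,z_{\sigma(i)}$, for $\sigma\in\mathfrak S_N$, take every value modulo $q$, except in the following case: $N=q\ge3$ and, up to order, the $z_i$ are congruent to $c+\gamma,c-\gamma,c,\dots,c$ with $\gamma$ a unit. In that case exactly one value is missed.*

**Theorem B.** *Let $F$ be a positive definite integral quadratic form in $s$ variables, let $\lambda\in\mathbb Z^s$, and let $Q\ge1$. Suppose that for every prime $p$ the equation $F(X)=N$ has a primitive solution $X\in\mathbb Z_p^s$ with $X\equiv\lambda\pmod{Q\mathbb Z_p}$. Then it has an integer solution $X\equiv\lambda\pmod Q$ in each of these cases:*

* *$s\ge5$ and $N\ge C(F,\varepsilon)Q^{4+\varepsilon}$* (Sardari [S, Theorem 1.2]);
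* *$s=4$, $F$ is isotropic over every $\mathbb Q_p$, and $N\ge C(F,Q)$* (classical; see [CO, Theorem 4.9]).

**Theorem C** (Gauss; Dickson [D]). *Every positive integer congruent to $3$ modulo $8$ is a sum of three odd squares. Every positive integer congruent to $1$ modulo $3$ has the form $X^2+3Y^2+3Z^2$.*

## 2. Reduction to a quadratic polynomial

The formulas of this section are known in other notation [GKS, CG, CGJL]. We derive them to fix conventions.

A *sequence of level $\ell$* is a map $y:\mathbb Z\to\mathbb Z$ with $y_{i+e}=y_i-\ell$. For such a sequence,
$$u_i(y)=ey_i+\ell i$$
depends only on $i$ modulo $e$.

**Lemma 3.** *A block with hub $\theta$ and weight $w$ has rank*
$$n=\frac{ew}{r}+\frac{E(\theta)-E(\Theta)}{2e^2r}.$$

*Proof.* Choose $z$ of level $r$ with $z_i-z_{i+1}=-\Theta_i$, and put $y_i=z_i-c_i+c_{i-1}$. Then $y_i-y_{i+1}=-\theta_i$, so $u_{i+1}(y)-u_i(y)=e\theta_i+r$. Summing over one period,
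$$E(\theta)=e\sum u_i(y)^2-\Big(\sum u_i(y)\Big)^2,$$
and the same holds for $\Theta$ and $z$. Since $\sum u_i(y)=\sum u_i(z)$, summation by parts gives
$$E(\theta)-E(\Theta)=2e^2\sum_i c_i(e\Theta_i+r)+e^3\sum_i(c_i-c_{i-1})^2=2e^2rn-2e^3w.\qquad\square$$

From now on $m\in\mathbb N^{\mathbb Z/e}$ has greatest common divisor $1$ and sum $\ell$. Fix a sequence $x$ of level $\ell$ with
$$x_i-x_{i+1}=m_i.$$
Let $s_i$ act on sequences by exchanging $y_j$ and $y_{j+1}$ for all $j\equiv i$. On difference vectors this is the action on hubs.

On $(y_1,\dots,y_e)$ the elements $s_1,\dots,s_{e-1}$ generate all permutations, while $s_0$ replaces $(y_1,y_e)$ by $(y_e+\ell,y_1-\ell)$. So the orbit $Y=Wx$ consists of the sequences with
$$(y_1,\dots,y_e)=(x_{\sigma(1)},\dots,x_{\sigma(e)})+\ell k,\qquad \sigma\in\mathfrak S_e,\quad k\in\mathbb Z^e,\quad\sum k_i=0.$$
Equivalently, over any $e$ consecutive indices, $y$ has the same sum as $x$ and the same multiset of residues modulo $\ell$.

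For $y\in Y$ define, summing over any $e$ consecutive indices,
$$L(y)=\frac1{2e\ell}\sum\big(u_i(y)^2-u_i(x)^2\big)=\frac e{2\ell}\sum(y_i^2-x_i^2)+\sum i(y_i-x_i).\tag{1}$$
The hubs in $W\kappa$ are the vectors $-g(y_i-y_{i+1})_i$ with $y\in Y$. By Lemma 3, the corresponding block of weight $w$ has rank $n_0+gL(y)$. Therefore
$$R(\kappa,w)=n_0+gS(m),\qquad\text{where }S(m):=L(Y).$$

Applying $s_i$ changes $L$ by $y_i-y_{i+1}$, so $L$ is integer-valued. It is bounded below by (1). At a minimum $y$ is weakly decreasing, so its hub is negative and equals $\kappa$. Hence $S(m)\subseteq\mathbb N$.

For $k\in\mathbb Z^e$ with sum zero, $|k|^2$ is even and
$$L(y+\ell k)=L(y)+e\ell\,\frac{|k|^2}2+\sum_{i=1}^e u_i(y)k_i.\tag{2}$$

## 3. The congruence obstruction

In §§3–6 assume $e\ge5$. Put $d=\gcd(e,\ell)$, $e'=e/d$ and $\ell'=\ell/d$.

An *arrangement* is an element $y\in Y$ for which $(y_1,\dots,y_e)$ is a permutation of $(x_1,\dots,x_e)$. For an arrangement, $L(y)=\sum_{i=1}^e i(y_i-x_i)$.

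**Lemma 4.** *We have $S(m)\subseteq S^*(m)$. Every $n\in S^*(m)$ is congruent modulo $d$ to $L(y)$ for some arrangement $y$.*

*Proof.* Taking differences shows that $m\equiv\gamma(\alpha_i+\dots+\alpha_{j-1})\pmod e$ holds exactly when $e\mid\ell$ and, for some $c$,
$$x_i\equiv c+\gamma,\qquad x_j\equiv c-\gamma,\qquad x_t\equiv c\ \text{ for all other }t\in[1,e]\pmod e.$$

Suppose $m$ is exceptional, so that $d=e$. Modulo $e$, each $y\in Y$ has $c+\gamma$ at some position $i'$, has $c-\gamma$ at some position $j'\ne i'$, and has $c$ elsewhere. All such pairs $(i',j')$ occur for arrangements. By (2), adding $\ell k$ does not change $L$ modulo $e$. Hence
$$L(y)\equiv\gamma(j-i)+\gamma(i'-j')\pmod e.$$
This gives exactly the residues other than $\gamma(j-i)$.

Suppose $m$ is not exceptional. Since $\gcd(m_1,\dots,m_{e-1},\ell)=1$ and $d\mid\ell$, the differences of $x_1,\dots,x_e$ generate $\mathbb Z/d$. Theorem A with $N=e$ and $q=d$ shows that every residue modulo $d$ occurs. $\square$

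We must show that no further obstruction appears modulo higher prime powers. Define $X(y)\in\mathbb Z^{e-1}$ by
$$X_i(y)=\frac{u_i(y)-u_e(y)}d=e'(y_i-y_e)+\ell'(i-e)\qquad(1\le i<e).$$
Call $y$ *$p$-singular* if $X(y)\equiv0\pmod p$.

**Lemma 5.** *For every arrangement $y$ there is an arrangement $y'$ with $L(y')\equiv L(y)\pmod e$ that is not $p$-singular for any prime $p\mid e\ell$.*

*Proof.* Suppose $p\mid e\ell$ and $y$ is $p$-singular. Then $e'(y_i-y_{i+1})\equiv\ell'\pmod p$ for $1\le i<e$. Since $e'$ and $\ell'$ are coprime, $p\nmid e'$. If $p\mid\ell'$, then all the $y_i$ are congruent modulo $p$ and $p\mid\ell$, which contradicts $\gcd m_i=1$. Hence $p\mid d$, and
$$y_i\equiv bi+b'\pmod p\quad(1\le i\le e),\qquad\text{with } b\equiv-\ell'/e'\not\equiv0.\tag{3}$$

Write $e=p^\nu f$ with $p\nmid f$. A *line* is the set of positions in $[1,e]$ with a given residue modulo $f$. Rearranging entries within lines preserves $\sum iy_i$ modulo $f$.

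Such a rearrangement also preserves $p'$-singularity for each other prime $p'\mid d$, because a $p'$-singular arrangement is constant modulo $p'$ on every line. Applying this to the inverse rearrangement shows that it creates no new singular primes.

It therefore suffices to rearrange within lines so as to destroy $p$-singularity while preserving $\sum iy_i$ modulo $p^\nu$. The singular primes can then be removed one at a time.

*Case $e=p$.* Reverse the arrangement. This changes the slope in (3) to $-b\not\equiv b$. Since $p\ge5$, we have $\sum i\equiv\sum i^2\equiv0\pmod p$. So $\sum iy_i\equiv0\pmod p$ both before and after.

*Case $e>p$.* Label the positions in each line by their residues $0,\dots,p^\nu-1$ modulo $p^\nu$. Cut each line into *segments* with labels $jp,\dots,jp+p-1$. To *rotate* a segment, move each entry one step forward, cyclically within the segment.

Modulo $p$, a rotation changes $\sum iy_i$ by the sum of the entries of the segment. By (3) this is $0$ for odd $p$ and $1$ for $p=2$. Rotate one segment if $p$ is odd, and two if $p=2$. Then $\sum iy_i$ is unchanged modulo $p$.

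There are $e/p\ge2$ segments, and at least three if $p=2$, so some segment is unrotated. In a rotated segment the entry at position $i$ is congruent to $bi+b'-b$. Hence there are two positions congruent modulo $p$ whose entries are incongruent modulo $p$, and the result is not $p$-singular. If $\nu=1$ we are done.

Let $\nu\ge2$. We can arrange that some line contains both a rotated and an unrotated segment. For odd $p$ this is automatic. For $p=2$ and $f>1$, rotate segments in different lines. For $p=2$ and $f=1$, the only line has $e/2\ge4$ segments.

In that line consider the two classes of positions with labels congruent to $0$ and to $1$ modulo $p$. Each class has $q=p^{\nu-1}$ positions, and its entries are not all congruent modulo $p$. Permuting one class changes $\sum iy_i$ modulo $p^\nu$ by $pt$. By Theorem A, $t$ ranges over at least $q-1$ residues modulo $q$, and over both residues if $q=2$.

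Two subsets of $\mathbb Z/q$ of size greater than $q/2$ have sumset $\mathbb Z/q$. So by permuting the two classes we can restore $\sum iy_i$ modulo $p^\nu$. Each class still contains incongruent entries, so the result is not $p$-singular. $\square$

## 4. Large values for fixed $e$

**Proposition 6.** *The set $S^*(m)\setminus S(m)$ is finite. If $e\ge6$, its elements are at most $C(e,\varepsilon)\ell^{3+\varepsilon}$.*

*Proof.* Put $M=e\ell/d$ and
$$F(X)=e\sum_{i=1}^{e-1}X_i^2-\Big(\sum_{i=1}^{e-1}X_i\Big)^2.$$
This form is positive definite and has determinant $e^{e-2}$. We have $d^2F(X(y))=e\sum u_i(y)^2-(\sum u_i(y))^2$. So (1) gives
$$F(X(y))=F(X(x))+2e'M\,L(y),\tag{4}$$
as a polynomial identity on the hyperplane $\sum_{i=1}^e y_i=\sum_{i=1}^e x_i$.

Let $n\in S^*(m)$ and put $N=F(X(x))+2e'Mn$. By Lemmas 4 and 5 there is an arrangement $y$ with $L(y)\equiv n\pmod d$ that is not $p$-singular for any $p\mid e\ell$. For $k$ with sum zero,
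$$\frac{L(y+\ell k)-L(y)}d=M\frac{|k|^2}2+\sum_{i<e}X_i(y)k_i,\qquad X_i(y+\ell k)=X_i(y)+M(k_i-k_e).\tag{5}$$

*Primes $p\mid e\ell$.* Here $p\mid M$. The first expression in (5) is an integer polynomial in $k_1,\dots,k_{e-1}$, and modulo $p$ it is a non-zero linear form. By Hensel's lemma it takes the value $(n-L(y))/d$ at some $k^{(p)}$ over $\mathbb Z_p$. By (4) and (5), $X(y+\ell k^{(p)})$ is a primitive solution of $F(X)=N$.

Choose an integer vector $k^0$ with sum zero and $k^0\equiv k^{(p)}\pmod{e\mathbb Z_p}$ for all these primes. Put $\lambda=X(y+\ell k^0)$ and $Q=eM$. The local solutions just found are congruent to $\lambda$ modulo $Q\mathbb Z_p$.

*Primes $p\nmid e\ell$.* The congruence condition is vacuous. If $p$ is odd, then $F$ is non-degenerate modulo $p$. If $p=2$, then $e$ is odd, $F/2$ is an integral form with odd Hessian determinant, and $N$ is even; we then work with $F/2$ and $N/2$.

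A non-degenerate quadratic form in at least three variables over $\mathbb F_p$ contains a hyperbolic plane. It therefore takes every value at a non-zero vector. Hensel's lemma gives a primitive solution of $F(X)=N$.

*The global solution.* Suppose first that $e=5$. The preceding argument shows that $F$ is isotropic over $\mathbb Q_p$ for $p\ne5$. It is isotropic over $\mathbb Q_5$ too, being quaternary with non-square determinant $5^3$. So Theorem B applies once $n$ is large in terms of $m$.

If $e\ge6$, then $N\ge2Mn$, $Q=eM$ and $M\le e\ell$. So Theorem B applies once $n\ge C(e,\varepsilon)\ell^{3+\varepsilon}$.

In both cases we obtain $t\in\mathbb Z^{e-1}$ with $F(\lambda+eMt)=N$. Put $t_e=0$ and $k_i=k_i^0+et_i-\sum_jt_j$. Then $\sum k_i=0$ and $X(y+\ell k)=\lambda+eMt$. By (4), $L(y+\ell k)=n$. $\square$

**The exponent $3$ is optimal.** Take $(x_1,\dots,x_e)=(1,0,\dots,0)$, so that $m=(\ell-1,1,0,\dots,0)$. This $m$ is not exceptional. Each $y\in Y$ is the $j$th unit vector plus $\ell k$, for some $j$ and $k$, and
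$$L(y)=\ell\Big(e\frac{|k|^2}2+\sum_i ik_i\Big)+ek_j+j-1.$$
If $L(y)\equiv\lfloor\ell/2\rfloor\pmod\ell$, then $|ek_j+j-1|\ge\lfloor\ell/2\rfloor$, so $|k|\ge\ell/(2e)-1$. For fixed $e$ and $\ell\to\infty$ this forces $L(y)\ge(1-o(1))\ell^3/(8e)$. Thus $S(m)$ omits integers of size $(1-o(1))\ell^3/(8e)$.

This completes the proof of Theorem 1 apart from (a) and (c).

## 5. Proof of Theorem 1(c)

We use ternary forms on a few positions to produce the bulk of $n$, and the other positions to produce the remainder. This follows the spirit of the treatment of large $e$ in [GO].

A *move* on a set of positions $P\subseteq\mathbb Z/e$ is an element $y\in Y$ that agrees with $x$ outside $P$. Its *cost* is $L(y)$. If $y$ and $y'$ are moves on disjoint sets, then $y+y'-x\in Y$, and by (1) its cost is $L(y)+L(y')$. So **costs on disjoint sets of positions add**.

We use two kinds of move. Their costs follow from (1) and (2).

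* **(M1)** Permuting the entries in at most $e$ consecutive positions costs $\sum i(y_i-x_i)$. In particular, transposing positions $i<j<i+e$ costs $(j-i)(x_i-x_j)$.
* **(M2)** Adding $\ell k$ to $x_i$ and $-\ell k$ to $x_{i+1}$, where $k\in\mathbb Z$, costs $e\ell k^2+(em_i-\ell)k$.

**Lemma 7.** *Let $s\in\{3,4\}$ and $\nu\ge1$. Put $b=0$ if $\nu$ is odd and $b=-1$ if $\nu$ is even. There are integers $k_1,\dots,k_5$ with*
$$\sum_{j=1}^5k_j^2=\nu,\qquad\sum_{j\le s}k_j=1,\qquad\sum_{j>s}k_j=b.$$

*Proof.* Let $s=4$; here we use the construction of Cauchy's lemma. For odd $\nu$, use Theorem C to write $4\nu-1=X^2+Y^2+Z^2$, with signs chosen so that $X\equiv Y\equiv Z\equiv1\pmod4$. Take
$$(k_1,\dots,k_4)=\tfrac14(1+X+Y+Z,\ 1+X-Y-Z,\ 1-X+Y-Z,\ 1-X-Y+Z)$$
and $k_5=0$. For even $\nu$, apply this to $\nu-1$ and take $k_5=-1$.

Let $s=3$. Use Theorem C to write
$$6\nu-2-3b^2=X^2+3Y^2+3Z^2,\qquad X\equiv1\pmod3.$$
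The left side is $0$ or $3$ modulo $4$. If $X$ differed in parity from both $Y$ and $Z$, the right side would be $1$ or $2$ modulo $4$. So we may assume $X\equiv Y\pmod2$, and then $Z\equiv b\pmod2$. Take
$$k_{1,2}=\frac12\Big(\frac{2+X}3\pm Y\Big),\qquad k_3=\frac{1-X}3,\qquad k_{4,5}=\frac{b\pm Z}2.$$
These are integers with the required sums, and $\sum k_j^2=(2+X^2+3Y^2+3Z^2+3b^2)/6=\nu$. $\square$

The next lemma is known when all the differences equal $1$ [SU]. See [CG, CGJL] for related results in finite type.

**Lemma 8.** *Let $z_1\ge\dots\ge z_N$ be integers with consecutive differences $0$ or $1$. Put $J=\{s:z_s>z_{s+1}\}$ and $T=\sum_{s\in J}s(N-s)$. If $J$ meets $[2,N-2]$, then*
$$I(z):=\Big\{\sum_i i(z_{\sigma(i)}-z_i):\sigma\in\mathfrak S_N\Big\}\supseteq[0,T].$$

*Proof.* Adding a constant to $z$ preserves $I(z)$. So does reversing and negating $z$, which replaces each $s\in J$ by $N-s$. We use induction on $N\ge4$.

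For $N=4$ there are three cases up to these symmetries.

* For $z=(1,1,0,0)$, the sums $i+j$ with $i\ne j$ fill $[3,7]$.
* For $z=(2,1,0,0)$, the sums $2i+j$ with $i\ne j$ fill $[4,11]$.
* For $z=(3,2,1,0)$, the orderings $3210$, $2310$, $2301$, $2130$, $1230$, $2031$ have weighted sums $10,\dots,15$. Their reversals give $20,\dots,15$.

Let $N\ge5$. Put $T_1=\sum_{s\in J}(N-s)$ and $T_2=\sum_{s\in J}s$. By symmetry assume $T_1\le T_2$. Let $z'$ and $z''$ be obtained by deleting $z_1$ and $z_N$ respectively. Their values of $T$ are $T-T_1$ and $T-T_2$. Placing the deleted entry at either end shows that
$$I(z)\supseteq I(z')+\{0,T_1\},\qquad I(z)\supseteq I(z'')+\{0,T_2\}.$$

We have $s(N-s)\ge N+1$ for $2\le s\le N-2$, and $s(N-s)=N-1$ for $s=1,N-1$. Hence
$$T\ge N|J|-1=T_1+T_2-1\ge2T_1-1.$$
If $z'$ satisfies the hypothesis, induction gives $I(z)\supseteq[0,T-T_1]\cup[T_1,T]=[0,T]$.

Otherwise $2\in J\subseteq\{1,2,N-1\}$, and $T_1\le T_2$ forces $J=\{2,N-1\}$. Then $z''$ satisfies the hypothesis, and $I(z)\supseteq[0,2N-6]\cup[N+1,3N-5]$. This is $[0,T]$ when $N\ge6$. When $N=5$ only the value $5$ remains, and it is obtained by reordering $(2,2,1,1,0)$ as $(1,2,1,0,2)$. $\square$

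*Proof of Theorem 1(c).* Let $e\ge26$ and suppose all $m_i\in\{0,1\}$, so that $\ell\le e$. Put $N=e-10\ge16$. The window of positions $j+1,\dots,j+N$ has
$$T=\sum_{s=1}^{N-1}m_{j+s}\,s(N-s).$$
The average of $T$ over $j\in\mathbb Z/e$ is $\ell(N^3-N)/(6e)$. We have $N^3-N\ge6(N+10)^2$ for $N\ge16$: at $N=16$ this reads $4080\ge4056$, and the ratio of the two sides increases with $N$. So some window has $T\ge e\ell$.

If $\ell=1$, centring the window on the non-zero $m_i$ gives $T=\lfloor N^2/4\rfloor\ge2e$. In all cases we can therefore fix a window with
$$T\ge\max(e\ell,2e).$$
Since $T>\ell(N-1)$, the hypothesis of Lemma 8 holds. So moves on this window realise every cost in $[0,T]$.

Divide the other ten positions into five adjacent pairs. The linear coefficient of each pair in (M2) is $-\ell$ or $e-\ell$. So the pairs split into two groups, of sizes $(4,1)$ or $(3,2)$, on which this coefficient takes constant values $\beta$ and $\beta'$ (possibly equal).

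Let $\nu\ge1$. Apply (M2) with the vector $k$ of Lemma 7, or with $-k$. This gives the two costs $e\ell\nu\pm\eta$, where $\eta$ is $|\beta|$ or $|\beta-\beta'|$. In either case $\eta\le e$.

Since $T\ge2e$, the intervals $e\ell\nu-\eta+[0,T]$ and $e\ell\nu+\eta+[0,T]$ overlap. Since $T\ge e\ell$, their union contains $[e\ell\nu,e\ell(\nu+1)]$. Together with $[0,T]$, these intervals cover $\mathbb N$. $\square$

## 6. Proof of Theorem 1(a)

Fix $B$ and suppose that all $m_i\le B$. For each $e$ there are only finitely many such $m$. By Proposition 6 it is therefore enough to prove the following.

**Proposition 9.** *There are $e_0(B)$ and $C(B)$ such that $S(m)\supseteq[C(B),\infty)$ whenever $e\ge e_0(B)$.*

An *$h$-switch* is a set of at most three positions that supports two moves with costs $t$ and $t+h$. We call $t$ its *base cost*.

**Lemma 10.** *For every $A\ge1$ there are $K=K(B,A)$ and $e_1=e_1(B,A)$ with the following property. Suppose $e\ge e_1$, and that for some $h\in[1,A]$ there are $K$ disjoint $h$-switches, each of base cost at most $U$. Then $S(m)$ contains every integer above a bound depending only on $B,A,U$.*

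*Proof.* Throughout, $e$ is large in terms of $B$ and $A$. We construct moves on four disjoint sets of positions.

*Step 1: all residues modulo $h$.* For each non-zero value taken by $m$, choose an index $i$ at which it is taken. Let $P_1\subset\mathbb Z/e$ be the union of the corresponding intervals $[i,i+A]$. Then $|P_1|\le B(A+1)$, and $P_1$ is a disjoint union of cyclic intervals, each with more than $h$ positions.

On one such interval, let $b$ be the greatest common divisor of $h$ and the differences of $x$. Subtract the first entry from all entries, divide by $b$, and apply Theorem A with $q=h/b$. This shows that permutations of the interval realise every multiple of $b$ modulo $h$.

The numbers $b$ from the various intervals have greatest common divisor $1$. So moves on $P_1$ realise every residue modulo $h$, with costs in $[0,V]$ for some $V=V(B,A)$.

*Step 2: a progression with difference $2e\ell$.* Choose $3B+4$ disjoint adjacent pairs $\{i,i+1\}$ outside $P_1$. Four of them have the same value of $m_i$. Let $P_2$ be their union.

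Apply (M2) and Lemma 7 with $s=4$ and $\nu$ odd, choosing the sign of $k$ so that the linear term is at most $0$. This gives moves on $P_2$ of cost $t_0+2e\ell j$ for all $j\ge0$, where $t_0\le e\ell$.

It now suffices to realise, by moves outside $P_2$, all costs in an interval $[C',C'+2e\ell]$ with $C'$ bounded in terms of $B,A,U$.

*Step 3: a long set of costs with bounded gaps.* Some $\lceil e/8\rceil$ consecutive entries of $m$ have sum at least $\ell/8$. Shift the indices so that $m_0$ is a non-zero entry among them.

The pairs $\{1-j,j\}$ with $1\le j\le e/2$ are disjoint modulo $e$. Transposing the $j$th pair costs
$$\tau_j=(2j-1)D_j,\qquad D_j=m_{1-j}+\dots+m_{j-1}.$$
We have $1\le D_j\le D_{j+1}\le D_j+2B$, and $D_j\ge\ell/8$ for $j\ge e/4$.

Put $H=B(A+1)+12$. We claim that there is $G=G(B,A)$ with the following property. If $0=j_0<j_1<\dots<j_s\le e/2$ have successive differences at most $H$, then
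$$\tau_{j_\nu}\le G+\sum_{1\le\mu<\nu}\tau_{j_\mu}\qquad(1\le\nu\le s).\tag{6}$$

To prove this, note that $D_{j_\nu}\le(1+2BHt)D_{j_{\nu-t}}$ for $1\le t<\nu$. Fix $t_1$ with $\sum_{t=1}^{t_1}(1+2BHt)^{-1}\ge2$. If $\nu$ is large in terms of $H$ and $t_1$, then $2j_{\nu-t}-1\ge\frac12(2j_\nu-1)$ for all $t\le t_1$. It follows that $\sum_{t=1}^{t_1}\tau_{j_{\nu-t}}\ge\tau_{j_\nu}$. For the remaining $\nu$, the number $\tau_{j_\nu}\le B(2H\nu)^2$ is bounded. This proves (6).

By (6) and induction on $s$, consecutive subset sums of $\tau_{j_1},\dots,\tau_{j_s}$ differ by at most $G$.

*Step 4: filling the gaps.* Put $K'=G+V$ and $K=H+12HK'$. Say that a set of positions *blocks* $j$ if it meets $\{1-j,j\}$.

Discard the switches that meet $P_1\cup P_2$. There are fewer than $H$ of these. From the rest, greedily choose $K'$ switches such that indices blocked by different switches differ by at least $H$. This is possible because each choice removes at most $12H$ switches from consideration.

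The chosen switches realise the costs $t,t+h,\dots,t+K'h$ for some $t\le K'U$. Combined with Step 1, they realise every cost in $[t+V,t+V+G]$.

Among any $H$ consecutive indices, at most $B(A+1)+8+3<H$ are blocked by $P_1$, $P_2$ and the chosen switches. So Step 3 applies to the unblocked indices. Adding the corresponding transpositions, we realise every cost in $[t+V,t+V+\Sigma]$, where $\Sigma$ is the sum of the unblocked $\tau_j$. Counting only $e/4\le j\le e/2$ gives
$$\Sigma\ge\Big(\frac e4-1-H-3K'\Big)\Big(\frac e2-1\Big)\frac\ell8\ge2e\ell$$
for large $e$. This is the interval required in Step 2. $\square$

*Proof of Proposition 9.* Put $K_1=K(B,B)$ and $A=3B^2K_1$.

Suppose $\ell\ge A$. Then at least $3BK_1$ entries of $m$ are non-zero, so some $h\in[1,B]$ occurs at least $3K_1$ times. Hence there are $K_1$ disjoint pairs $\{i,i+1\}$ with $m_i=h$. Each is an $h$-switch of base cost $0$, and Lemma 10 applies with $B$ in place of $A$.

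Suppose $\ell<A$, and put $K=K(B,A)$. Divide $\mathbb Z$ into maximal runs on which $x$ is constant. There are at most $\ell$ runs per period. Call a run *long* if it has at least $2K$ positions. For $e\ge2KA+3K$ a long run exists.

Take a long run and the next long run to its right. The value of $x$ drops by some $h\in[1,\ell]$ between them, and fewer than $\ell$ short runs separate them. Let $p_1,\dots,p_K$ be the last $K$ positions of the first run. Divide the first $2K$ positions of the second run into pairs $\{q_j,q_j+1\}$. All these positions lie in an interval of length at most $2KA+3K\le e$.

Transposing $p_j$ with $q_j$ costs $h(q_j-p_j)$, and transposing $p_j$ with $q_j+1$ costs $h$ more. So we have $K$ disjoint $h$-switches of base cost at most $A(2KA+3K)$, and Lemma 10 applies. $\square$

This completes the proof of Theorem 1.

## 7. Weight zero, and the case $e\le4$

*Proof of Corollary 2.* The definitions of weight and hub give
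$$w=-\tfrac12\sum_ic_i(\Theta_i+\theta_i).$$
A non-empty multipartition has $c_{a_k}>0$ for some $k$. If its hub is negative, it therefore has $w>0$. So the blocks of weight zero form the single orbit of the empty multipartition. For this orbit $\kappa=\Theta$ and $n_0=0$, and parts 1 and 2 follow from Theorem 1.

For part 3, let $m\in\{0,1\}^{\mathbb Z/e}$. If $m$ were exceptional, then $e\mid\ell$, so every $m_i$ would equal $1$. But then $x_1,\dots,x_e$ are distinct modulo $e$, which contradicts the description in the proof of Lemma 4. Thus $S^*(m)=\mathbb N$. Each of the finitely many $m$ with $5\le e\le25$ omits only finitely many integers, and part 2 covers $e\ge26$. $\square$

**Theorem 1 fails for $e\le4$.** For $e=2,3$, identity (4) expresses $L$ through a definite form in at most two variables. Hence $S(m)$ has density zero.

For $e=4$ take $m=(1,1,1,1)$, which is not exceptional, and $x_i=-i$. Put $t_i=y_i+i$. Then $t_1+\dots+t_4=0$, and (1) gives
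$$2L(y)=\sum_{i=1}^4t_i^2=(t_1+t_2)^2+(t_1+t_3)^2+(t_2+t_3)^2.$$
A number of the form $4(8j+7)$ is not a sum of three squares. So $S(m)$ omits every $n\equiv14\pmod{16}$, as observed in [CGJL].

## References

[BFS] O. Barshevsky, M. Fayers, M. Schaps, *A non-recursive criterion for weights of a highest-weight module for an affine Lie algebra*, arXiv:1002.3457.

[CG] N. Chapelier-Laget, T. Gerber, *Atomic length in Weyl groups*, preprint, 2022.

[CGJL] N. Chapelier-Laget, T. Gerber, N. Jacon, C. Lecouvey, *Entropy of affine permutations and universality of affine atomic lengths*, arXiv:2603.22256.

[CO] W. K. Chan, B.-K. Oh, *Representations of integral quadratic polynomials*, arXiv:1208.6060.

[CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).

[CT] J. Chuang, K. M. Tan, *Scopes equivalence for blocks of Ariki–Koike algebras*, arXiv:2608.11568.

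[D] L. E. Dickson, *Modern Elementary Theory of Numbers*, University of Chicago Press, 1939.

[F1] M. Fayers, *Weights of multipartitions and representations of Ariki–Koike algebras*, Adv. Math. 206 (2006).

[F2] M. Fayers, *Core blocks of Ariki–Koike algebras II: the weight of a core block*, arXiv:0710.5654.

[GKS] F. Garvan, D. Kim, D. Stanton, *Cranks and $t$-cores*, Invent. Math. 101 (1990).

[GN] T. Gerber, E. Norton, *Enumerating cores of charged multipartitions*, arXiv:2609.03738.

[GO] A. Granville, K. Ono, *Defect zero $p$-blocks for finite simple groups*, Trans. Amer. Math. Soc. 348 (1996).

[GPP] D. J. Grynkiewicz, A. Philipp, V. Ponomarenko, *Arithmetic-progression-weighted subsequence sums*, Israel J. Math. 193 (2013); arXiv:1102.5351.

[JL] N. Jacon, C. Lecouvey, *Cores of Ariki–Koike algebras*, arXiv:1912.08461.

[KOO] Y.-H. Kim, S.-j. Oh, Y.-T. Oh, *Cyclic sieving phenomenon on dominant maximal weights over affine Kac–Moody algebras*, arXiv:1909.07010.

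[LM] S. Lyle, A. Mathas, *Blocks of cyclotomic Hecke algebras*, arXiv:math/0607451.

[LQT] Y. Li, X. Qi, K. M. Tan, *Moving vectors and core blocks of Ariki–Koike algebras*, arXiv:2502.12725.

[R] S. Rostam, *Identifying Young diagrams among residue multisets*, arXiv:2011.13872.

[S] N. T. Sardari, *Optimal strong approximation for quadratic forms*, Duke Math. J. 168 (2019); arXiv:1510.00462.

[SU] J. Sack, H. Úlfarsson, *Refined inversion statistics on permutations*, Electron. J. Combin. 19 (2012).
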